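\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Accessibility classes are manifolds]{A short proof that accessibility
classes with two-dimensional center are manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Rodriguez Hertz and C.~H.~V\'asquez proved that the accessibility classes of
a dynamically coherent partially hyperbolic diffeomorphism with two-dimensional
center are immersed topological manifolds, and that they are $C^1$ under
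bunching. We give a short proof of both results. The homeomorphisms that
preserve every class act transitively on each class, so it is enough to find one
chart. The intermediate value theorem provides it. Differentiability is then
read from the secants of the class, without Journ\'e's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a partially hyperbolic $C^1$ diffeomorphism $f$ of a closed Riemannian
manifold $M$, with splitting
\[
TM=E^s\oplus E^c\oplus E^u .
\]
The contracted bundle $E^s$ and the expanded bundle $E^u$ are tangent to
invariant foliations $\F^s$ and $\F^u$ \cite{HPS}. One calls $f$
\emph{dynamically coherent} when $E^s\oplus E^c$ and $E^c\oplus E^u$ are also
tangent to invariant foliations, denoted $\F^{cs}$ and $\F^{cu}$.

An \emph{$su$-path} is a finite concatenation of $C^1$ paths, each lying in a
leaf of $\F^s$ or of $\F^u$. The \emph{accessibility class} $AC(x)$ consists of
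the endpoints of the $su$-paths that start at $x$. The purpose of this note is
to give a simpler proof of the two main theorems of Rodriguez Hertz and
V\'asquez \cite{RHV} on these classes.

\begin{maintheorem}\label{thmA}
Suppose that $f$ is dynamically coherent and $\dim E^c=2$. Then each
accessibility class is one of the following:
\begin{enumerate}
\item an open set;
\item an injectively immersed topological manifold of codimension one;
\item an injectively immersed $C^1$ manifold of codimension two.
\end{enumerate}
\end{maintheorem}

Manifolds here are connected when immersed, and are always Hausdorff, second
countable and without boundary. A topological immersion is a continuous map that
is locally a homeomorphism onto its image. Under bunching, the classes of type
(2) are differentiable too.

\begin{maintheorem}\label{thmB}
Suppose in addition that, for some $0<\theta\le1$, the map $f$ is $C^{1+\theta}$
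and satisfies the bunching condition \eqref{bunching}. Then every accessibility
class is an injectively immersed $C^1$ manifold.
\end{maintheorem}

For $\theta=1$ we read $C^{1+\theta}$ as $C^2$. Theorem~\ref{thmB} contains both
cases treated in \cite{RHV}. Center bunching is the case $\theta=1$, and strong
bunching for a $C^{1+\alpha}$ map includes \eqref{bunching} for some
$\theta<\alpha$ among its requirements.

Results of this kind go back to F.~Rodriguez Hertz \cite{FRH}, for perturbations
of toral automorphisms. Horita and Sambarino \cite{HS} adapted his argument to
systems with global product structure. The theorems above are partial answers to
\cite[Problem 16]{HHU} and \cite[Conjecture 1.3]{W}, and they have been used in
work on the Pugh--Shub conjectures \cite{LP,AU}. We know of no proof in this
generality other than that of \cite{RHV}.

That proof studies the endpoints of four-legged $su$-paths in a center disc. It
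shows that a triod among them forces the class to be open, and deduces that they
otherwise form a point or an arc. A second separation argument controls the
connected components of the class in the disc. Differentiability comes from
Journ\'e's theorem \cite{J} and, for Theorem~\ref{thmB}, from the theorem of
Repov\v s, Skopenkov and \v S\v cepin \cite{RSS}.

We replace these steps with three observations.
\begin{itemize}
\item Every $su$-path is traced by an isotopy of $M$ that preserves each class.
Hence one chart for a class gives an atlas.
\item No planar set has to be classified. Any arc swept out by such an isotopy
in a center disc gives a wall of codimension one in the class. An isotopy that
moved a point off the wall would drag an open set through it, so the wall is a
chart unless the class is open.
\item A secant of a class is the sum of an unstable, a stable and a center
secant. This gives both $C^1$ statements directly.
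\end{itemize}
Beyond the basic properties of the invariant foliations, Theorem~\ref{thmA} uses
only invariance of domain and the straightening of plane arcs.
Theorem~\ref{thmB} also uses Baire's theorem and, as in \cite{RHV}, the known
regularity of holonomies.

Several of the ideas are borrowed. The principle that a crossing of paths opens
a class is due to \cite{FRH}. It underlies \cite{HS,RHV}, and Avila and Viana
\cite{AV} also use crossings of deformed $su$-paths. Viewing a class as an orbit
with a finer topology follows the orbit theorem of Sussmann and Stefan
\cite{Su,St}. Lemma~\ref{criterion} is a classical criterion (see \cite{G,BG}).
Lemma~\ref{planar} is essentially the planar case of \cite{RSS}, with a
tangent-disc and category argument in the same spirit. We prove both lemmas in
full.

\section{Preliminaries}\label{sec:prelim}

Write $d$ for the Riemannian distance and $k=\dim E^s+\dim E^u$, so that
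$\dim M=k+2$. Partial hyperbolicity means that the splitting is nontrivial and
$Df$-invariant, and that unit vectors $v^*\in E^*_x$ satisfy
\[
\|Df\,v^s\|<\nu(x)<\gamma(x)<\|Df\,v^c\|<\hat\gamma(x)^{-1}
<\hat\nu(x)^{-1}<\|Df\,v^u\|
\]
for continuous positive functions $\nu,\hat\nu,\gamma,\hat\gamma$ with
$\nu,\hat\nu<1$. The bunching condition is
\begin{equation}\label{bunching}
\max\{\nu,\hat\nu\}^{\theta}\le\gamma\hat\gamma .
\end{equation}
It can always be made strict by decreasing $\nu$ and $\hat\nu$ slightly.

From now on $f$ is as in Theorem~\ref{thmA}. Intersecting $\F^{cs}$ with
$\F^{cu}$ gives a center foliation $\F^c$. All five foliations are continuous,
with $C^1$ leaves tangent to continuous bundles. For $*=s,u$, the foliations
$\F^*$ and $\F^c$ subfoliate $\F^{c*}$ \cite{BW}. We write $W^*(x)$ for the leaf
through $x$ and $W^*_\loc(x)$ for a small open disc about $x$ in it.

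If $*=s,u$ and $y'\in W^*_\loc(y)$, sliding along $\F^*$ defines the
\emph{holonomy} $h^*_{y,y'}$. It is a homeomorphism from a neighborhood of $y$
in $W^c(y)$ to a neighborhood of $y'$ in $W^c(y')$.

For $y$ close to $z$, transversality gives unique points
\begin{equation}\label{bracket}
w\in W^u_\loc(y)\cap W^{cs}_\loc(z),\qquad
[y,z]\in W^s_\loc(w)\cap W^c_\loc(z),
\end{equation}
which depend continuously on $(y,z)$. Thus $y$ is joined to $[y,z]$ by an
$su$-path whose length tends to $0$ with $d(y,z)$. On $W^c_\loc(y)$, the map
$[\,\cdot\,,z]$ is an unstable holonomy followed by a stable one.

\begin{lemma}\label{box}
Each $x\in M$ has an open neighborhood with continuous coordinates
$(p,\xi)\in\R^2\times\R^k$, onto $\R^2\times\R^k$, such that:
\begin{enumerate}
\item each \emph{fiber} $\{p\}\times\R^k$ lies in one accessibility class;
\item the fiber through $x$ contains neighborhoods of $x$ in $W^s(x)$ and in
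$W^u(x)$;
\item $\xi$ is constant along paths in center leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p(y)=[y,x]\in W^c_\loc(x)$, and let $\xi(y)\in\R^k$ be the transverse
coordinate in a foliation chart of $\F^c$. Holonomies are injective, so
$(p,\xi)$ is continuous and injective near $x$. By invariance of domain, it maps
a neighborhood of $x$ homeomorphically onto the product of an open disc and an
open ball. Identify these with $\R^2$ and $\R^k$. Item (1) holds because
$y\in AC([y,x])$. Item (2) holds because $[y,x]=x$ for $y$ in $W^s_\loc(x)$ or
$W^u_\loc(x)$. Item (3) holds by the choice of $\xi$.
\end{proof}

We call such a neighborhood a \emph{box} at $x$. The coordinate $p$ may be
composed with any homeomorphism of $\R^2$.

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

Let $G$ be the group of homeomorphisms $g$ of $M$ with $g(y)\in AC(y)$ for all
$y$. A \emph{track} is a path $t\mapsto g_t(x)$, $t\in[0,1]$, where $g_t\in G$
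and $(t,y)\mapsto g_t(y)$ is continuous. Replacing $g_t$ by $g_tg_0^{-1}$ and
$x$ by $g_0(x)$, we may assume that $g_0=\mathrm{id}$. Each track lies in one
class. Subpaths, reversals, concatenations and $G$-images of tracks are tracks.

\begin{lemma}\label{tracks}\
\begin{enumerate}
\item If $t\mapsto(p(t),\xi(t))$ is a track in a box, then so is
$t\mapsto(p(t),\eta(t))$ for every path $\eta$ in $\R^k$. In particular, every
path in a fiber is a track.
\item Every $su$-path is a track. Hence $G$ acts transitively on each class, and
a class with nonempty interior is open.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K\subset\R^k$ be a closed ball containing the paths $\xi$ and $\eta$.
Choose a smooth compactly supported function $\chi$ on $\R^2\times\R^k$ that
equals $1$ on $p([0,1])\times K$. For $v\in\R^k$, let $T_v$ be the time-one map
of the vector field $\chi\cdot(0,v)$, extended to $M$ by the identity. It
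preserves fibers, so $T_v\in G$. If the given track is $g_t(x)$, the new path is
$T_{\eta(t)-\xi(t)}\,g_t(x)$. For the last assertion, start with a constant
track.

(2) By Lemma~\ref{box}(2) and compactness, an $su$-path is a finite
concatenation of paths in fibers of boxes. Now apply (1).
\end{proof}

Fix a class $C$. For $x,y\in C$, let $\rho(x,y)$ be the infimum of the diameters
of the tracks from $x$ to $y$. This is a metric on $C$. It is at least $d(x,y)$
and at most the length of any $su$-path from $x$ to $y$. Tracks are
$\rho$-continuous, so $(C,\rho)$ is connected. Each $g\in G$ takes small tracks
through $x$ to small tracks through $g(x)$, so $G$ acts on $(C,\rho)$ by
homeomorphisms.

A \emph{plaque} of $C$ is a nonempty $\rho$-open set $Z\subset C$ on which
$\rho$ and $d$ induce the same topology, and which is a manifold in that
topology. The group $G$ permutes the plaques and is transitive on $C$.
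Therefore:
\begin{quote}
\emph{If $C$ has one plaque of dimension $m$, then $(C,\rho)$ is an
$m$-manifold, and its inclusion in $M$ is an injective topological immersion.}
\end{quote}
(Second countability is automatic for a connected, locally Euclidean metric
space.) The next proposition produces the plaque.

\begin{proposition}\label{main}
Suppose that $C$ is not open.
\begin{enumerate}
\item If $p$ is constant along every track of $C$ that lies in a box, then every
fiber contained in $C$ is a plaque, of dimension $k$.
\item Otherwise, $C$ has a plaque of dimension $k+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A sufficiently small track starting at a given point of the fiber stays in
the box, hence in the fiber. So the fiber is $\rho$-open. Nearby points of it
are joined by short segments, which are tracks by Lemma~\ref{tracks}(1). So
$\rho$ and $d$ induce the same topology on it.

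(2) Let $(p(t),\xi(t))$ be a track of $C$ in a box, with $p(t)$ not constant.
The image of a nonconstant path in $\R^2$ contains an arc. By the Schoenflies
theorem, some homeomorphism of $\R^2$ takes this arc to a segment
\cite[Chapter 10]{Moise}. So we can choose the coordinate $p=(a,b)$ in such a
way that the path $p(t)$ covers $[-1,1]\times\{0\}$. Put
\[
V=\{(a,b,\xi):|a|<1,\ |b|<1\},\qquad S=V\cap\{b=0\}.
\]
By Lemma~\ref{box}(1), the wall $S$ lies in $C$.

\smallskip
\emph{Claim. A track in $V$ that starts in $S$ stays in $S$.}

Otherwise there is a track $g_t(x)$ in $V$, with $g_0=\mathrm{id}$ and $x\in S$,
that ends off $S$, say in $\{b>0\}$. For all $y$ in an open neighborhood $N$ of
$x$, the track $g_t(y)$ also lies in $V$ and ends in $\{b>0\}$. If
$y\in N\cap\{b<0\}$, this track meets $S$ by the intermediate value theorem, and
so $y\in C$. Thus $C$ has nonempty interior, and it is open by
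Lemma~\ref{tracks}(2). This contradiction proves the claim.

\smallskip
Start at a time when $p(t)=(0,0)$, and follow the original track, forward or
backward, until it first leaves $V$. By the claim, $p(t)$ stays on the axis
$b=0$. After changing the sign of $a$ if necessary, we have a subpath of $p(t)$
that runs along the axis from $(0,0)$ to $(1,0)$. We show that
\[
Z=S\cap\{a>0\}=(0,1)\times\{0\}\times\R^k
\]
is a plaque. It is $\rho$-open by the claim. Given $0<a\le a'<1$, stop the
subpath at its first visit to $(a',0)$, and start it at its last visit to
$(a,0)$ up to that time. It then stays in $[a,a']\times\{0\}$. By
Lemma~\ref{tracks}(1), any two points $(a,0,\xi)$ and $(a',0,\xi')$ of $Z$ are
therefore joined by a track inside the product of $[a,a']\times\{0\}$ with the
segment from $\xi$ to $\xi'$. Hence $\rho$ and $d$ induce the same topology on
$Z$.
\end{proof}

This proves that every class is an injectively immersed topological manifold of
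codimension at most two. We turn to differentiability.

Let $x\in Z\subset M$, and work in smooth coordinates near $x$. A \emph{limit
secant} of $Z$ at $x$ is a limit of vectors $(y_n-z_n)/|y_n-z_n|$, where
$y_n\ne z_n$ are points of $Z$ tending to $x$. Let $\Sigma_xZ\subset T_xM$ be
the linear span of the limit secants. A $C^1$ embedding transforms this space by
its derivative. Let $\Sigma^c_xZ\subset E^c_x$ be the span of those limit
secants that are obtained with $y_n\in W^c_\loc(z_n)$.

\begin{lemma}\label{criterion}
Let $Z\subset M$ be a topological $m$-manifold in the induced topology. If
$\dim\Sigma_xZ\le m$ for all $x\in Z$, then $Z$ is a $C^1$ submanifold.
\end{lemma}

\begin{proof}
Choose coordinates in which $\Sigma_xZ\subset\R^m\times\{0\}$. Near $x$, all
secants of $Z$ have slope at most $1$ over $\R^m$. By invariance of domain, a
neighborhood of $x$ in $Z$ is then the graph of a Lipschitz map $\varphi$ on an
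open subset of $\R^m$. At each point $(q,\varphi(q))$, the span of the limit
secants projects onto $\R^m$ and has dimension at most $m$. So it is the graph
of a linear map $L_q$, and consequently
\[
\varphi(q')-\varphi(q'')-L_q(q'-q'')=o(|q'-q''|)\qquad\text{as }q',q''\to q .
\]
Taking $q''=q$ gives $D\varphi(q)=L_q$. Letting $q''\to q'$ first gives
$L_{q'}\to L_q$ as $q'\to q$.
\end{proof}

\begin{lemma}\label{secants}
If $Z$ is a plaque and $x\in Z$, then
$\Sigma_xZ\subset E^u_x\oplus E^s_x\oplus\Sigma^c_xZ$.
\end{lemma}

\begin{proof}
Let $y_n\ne z_n$ tend to $x$ in $Z$. Let $w_n$ and $z_n'=[y_n,z_n]$ be given by
\eqref{bracket}. Both $\rho(x,y_n)$ and $\rho(y_n,z_n')$ tend to $0$, so
$z'_n\in Z$ for large $n$. Write
\[
y_n-z_n=(y_n-w_n)+(w_n-z_n')+(z_n'-z_n).
\]
The directions of the three terms, when nonzero, accumulate in $E^u_x$, $E^s_x$
and $\Sigma^c_xZ\subset E^c_x$ respectively. These subspaces are independent, so
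each term is $O(|y_n-z_n|)$. Divide by $|y_n-z_n|$ and pass to a subsequence.
\end{proof}

In case (1) of Proposition~\ref{main}, the class is covered by plaques $Z$ that
are fibers. By Lemma~\ref{box}(3), two distinct points of a fiber are not joined
by a center path in the box. Hence $\Sigma^c_xZ=0$ for all $x\in Z$. By
Lemmas~\ref{secants} and~\ref{criterion}, these plaques are $C^1$ submanifolds
of $M$. Being open in $(C,\rho)$, they give it a $C^1$ structure for which the
inclusion is an immersion. Theorem~\ref{thmA} is proved. \qed

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

Bunching enters only through the following theorem, which holds in any center
dimension. The differentiability of holonomies is due to Pugh, Shub and
Wilkinson \cite{PSW} for $C^2$ maps, and to Brown \cite{B} for $C^{1+\alpha}$
maps under strong bunching. We quote the version proved by Saghin.

\begin{theorem}[\cite{Sa}]\label{holonomy}
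Let $f$ be a dynamically coherent partially hyperbolic $C^{1+\theta}$
diffeomorphism that satisfies \eqref{bunching}. For $*=s,u$, the holonomies
$h^*_{y,y'}$ are $C^1$, and $Dh^*_{y,y'}(z)$ depends continuously on $(y,y',z)$.
\end{theorem}

Assume the hypotheses of Theorem~\ref{thmB}. By Theorem~\ref{thmA}, we need only
consider a class $C$ with plaques of dimension $k+1$. For $x\in C$, choose a
plaque $Z\ni x$ and put
\[
A_x=Z\cap W^c_\loc(x).
\]
Two plaques through $x$ coincide near $x$, so the germ of $A_x$ at $x$ does not
depend on $Z$. The set $A_x$ is locally compact, being the intersection of two
locally compact sets. It has empty interior in $W^c(x)$, since otherwise $C$
would contain an open union of fibers.

\begin{lemma}\label{homogeneous}
For $x,y\in C$, some $C^1$ diffeomorphism between neighborhoods of $x$ in
$W^c(x)$ and of $y$ in $W^c(y)$ sends $x$ to $y$ and the germ of $A_x$ to the
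germ of $A_y$.
\end{lemma}

\begin{proof}
Choose a small $\delta>0$ such that a plaque $Z$ contains the $\rho$-ball of
radius $3\delta$ about $x$. Suppose first that $y$ is joined to $x$ by a stable
or unstable path of length less than $\delta$. Let $h$ be the corresponding
holonomy, a $C^1$ diffeomorphism by Theorem~\ref{holonomy}. Every $z\in W^c(x)$
close enough to $x$ is joined to $h(z)$ by a stable or unstable path of length
less than $2\delta$. If one of the points $z$, $h(z)$ belongs to $Z$, that point
is at $\rho$-distance less than $\delta$ from $x$, so the other belongs to $Z$
too. Hence $h$ sends the germ of $A_x$ to that of $A_y$.

The $C^1$ equivalence type of the germ is thus locally constant along stable and
unstable leaves. It is therefore constant on $C$.
\end{proof}

\begin{lemma}\label{planar}
For every $x\in C$, $\dim\Sigma_xA_x\le1$.
\end{lemma}

\begin{proof}
Use a $C^1$ chart of the center leaf to regard $A=A_x$ as a subset of $\R^2$. By
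Lemma~\ref{homogeneous}, the germs of $A$ at its points are all $C^1$
equivalent. So it suffices to find one point $y\in A$ with
$\dim\Sigma_yA\le1$.

Say that a unit vector $e$ \emph{supports} $A$ at $y$ if
$\langle z-y,e\rangle\le o(|z-y|)$ as $z\to y$ in $A$. Take $q\notin A$ so close
to $x$ that $A$ has a point $y$ nearest to $q$. Then
$2\langle z-y,q-y\rangle\le|z-y|^2$ for all $z\in A$, so $A$ has a supporting
vector at $y$. The existence of a supporting vector is invariant under $C^1$
diffeomorphisms. Hence there is one at every point of $A$.

Fix $\eps>0$. For $j\ge1$ and $e$ in a countable dense set of unit vectors, the
sets
\[
\{y\in A:\ \langle z-y,e\rangle\le\eps|z-y|
\text{ for all }z\in A\text{ with }|z-y|<1/j\}
\]
are closed in $A$ and cover it. By Baire's theorem, the union $O_\eps$ of their
relative interiors is open and dense in $A$. Near a point of $O_\eps$ we may
exchange $y$ and $z$ in the inequality. So there is a unit vector $e$ with
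$|\langle v,e\rangle|\le\eps$ for all limit secants $v$ at that point. By
Baire's theorem again, there is a point in $\bigcap_{i\ge1}O_{1/i}$. The limit
secants there are all orthogonal to one unit vector.
\end{proof}

To conclude, let $Z$ be a plaque and $x\in Z$. We claim that
$\Sigma^c_xZ\subset\Sigma_xA_x$. Let $y_n\ne z_n$ tend to $x$ in $Z$, with
$y_n\in W^c_\loc(z_n)$. The points $[y_n,x]$ and $[z_n,x]$ tend to $x$ in the
metric $\rho$, so they lie in $A_x$ for large $n$. On $W^c_\loc(z_n)$, the map
$[\,\cdot\,,x]$ is the composition of two holonomies whose base points tend to
$x$. By Theorem~\ref{holonomy}, its derivative tends to the identity of $E^c_x$
along any sequence of points tending to $x$. Integrating along a center path of
length $O(|y_n-z_n|)$ from $z_n$ to $y_n$, we get
\[
[y_n,x]-[z_n,x]=y_n-z_n+o(|y_n-z_n|).
\]
This proves the claim.

Lemmas~\ref{secants} and~\ref{planar} now give $\dim\Sigma_xZ\le k+1$. By
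Lemma~\ref{criterion}, every plaque is a $C^1$ submanifold of $M$. As before,
the plaques make $(C,\rho)$ a $C^1$ manifold, injectively immersed in $M$.
Theorem~\ref{thmB} is proved. \qed

\section{Further properties of the classes}

The group $G$ also gives the semicontinuity asked for in
\cite[Problem 16]{HHU}. The first assertion below appears in \cite{RHV}.

\begin{proposition}
In the setting of Theorem~\ref{thmA}, if $AC(x)$ meets an open set $N$, then so
does $AC(y)$ for all $y$ near $x$. Moreover, $x\mapsto\dim AC(x)$ is lower
semicontinuous.
\end{proposition}

\begin{proof}
Choose $g\in G$ with $g(x)\in N$. Then $g(y)\in AC(y)\cap N$ for $y$ near $x$.

Semicontinuity of the dimension at $x$ is clear if $AC(x)$ is open or has
dimension $k$. Otherwise some track of $AC(x)$ lies in a box and has nonconstant
coordinate $p$. By transitivity we can write it as $g_t(x)$, where $g_0$ need
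not be the identity. For $y$ near $x$, the track $g_t(y)$ has the same two
properties. By Proposition~\ref{main}, $\dim AC(y)\ge k+1$.
\end{proof}

\begin{remark}
The proofs use only local properties of the foliations and the connectedness of
their leaves. They apply unchanged to the accessibility classes of the lifted
foliations on any covering space of $M$, including the universal cover
considered in \cite{RHV}.
\end{remark}

\end{document}
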